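\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\contra}{\widehat{\Mc^H}}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}
\title{Inversion formulas for the anti-Yetter-Drinfeld module-contramodule correspondence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapiro showed that $M\mapsto\Hom(H,M)^H$ is an equivalence from comodules to contramodules, and between their (stable) anti-Yetter-Drinfeld versions, when the Hopf algebra $H$ is cosemisimple or finite dimensional. We prove both cases at once by writing down the inverses of the unit and the counit of the adjunction. The formulas require only a nonzero integral, in any characteristic, and are verified in four lines. The description of contramodules over a cosemisimple $H$ as products is a consequence.
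\end{abstract}

\section{Introduction.}

Over a group algebra $kG$ a comodule is a direct sum $\bigoplus_g M_g$, while a contramodule is a product $\prod_g M_g$. The two categories are therefore equivalent, through a functor that changes the underlying vector space. In \cite{sh} Shapiro extended this to cosemisimple Hopf algebras (Theorem 4.5 there). He showed that the equivalence is given by $M\mapsto\widehat M=\Hom(H,M)^H$ and its left adjoint $N\mapsto N'$, and that it matches (stable) anti-Yetter-Drinfeld modules with (stable) anti-Yetter-Drinfeld contramodules (Proposition 4.7). Finite dimensional Hopf algebras are treated by a different argument (Proposition 4.4). Our aim is a simpler proof of this correspondence.

The proof in \cite{sh} decomposes an arbitrary contramodule by means of idempotents, and brings in the $H$-action by passing to centers of bimodule categories. Other arguments are available for the statement without the $H$-action. Positselski decomposes contramodules over a direct sum of coalgebras \cite[Appendix A.2]{pos}, and identifies injective comodules with projective contramodules, see \cite[Section 1.2]{survey}. B\"ohm, Brzezi\'nski and Wisbauer \cite{bbw} obtain the equivalence for coseparable corings, by comparing the idempotent completions of two Kleisli categories and showing that these contain all objects. Those arguments rest on semisimplicity, and so do not reach the finite dimensional case. Both cases can be deduced from Beck's monadicity theorem combined with the theory of semiperfect coalgebras, by which a Hopf algebra with a nonzero integral is a projective generator of its comodules \cite{lin}, \cite[Chapters 3 and 5]{dnr}. Accordingly, what we put forward is the proof and its formulas, more than the added generality.

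We use none of these results. Given a right integral $\lambda$ and an element $u$ with $\lambda(u)=1$, we exhibit the inverses of the unit and the counit and compose. This proves Theorem \ref{main}: the functor $\widehat{(-)}$ is an equivalence exactly when $H$ has a nonzero integral. No object is decomposed or resolved, and no exactness or finiteness property has to be established. The product description, Corollary \ref{products}, then comes from the fact that $\Hom(-,M)^H$ turns sums into products. The $H$-action is carried along by observing that three elementary maps are $H$-linear.

The form $\lambda(S(x)y)$ and its invariance \eqref{balance} are classical, see \cite{larson,dnr}, and for $u=1$ the identities \eqref{units} are the familiar ones behind Maschke's theorem for comodules. The convolution that we use is studied in \cite{cdn,bg}, where comodules are described as modules over a ring with local units. For our purposes \eqref{units} takes the place of local units.

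Section \ref{functors} constructs the adjoint pair, and Section \ref{correspondence} proves the correspondence. Section \ref{centers} is a supplement, on which nothing else depends: it recovers the description of the functors through centers \cite[Theorem 3.8]{sh}.

Throughout, $H$ is a Hopf algebra with invertible antipode $S$ over a field $k$ of any characteristic. We keep the notation of \cite{sh}: $\Delta(h)=h^1\ot h^2$, and $\rho(m)=m_0\ot m_1$ for a right comodule. Linear maps are denoted by $\Hom(-,-)$ and comodule maps by $\Hom(-,-)^H$.

\section{The two functors.}\label{functors}

In this section $H$ is arbitrary. The functors are those of \cite{pos,bbw}, and the actions on them are those of \cite{sh}.

\subsection{Comodules and contramodules.}

A right contramodule is a space $N$ with a linear map $\alpha:\Hom(H,N)\to N$ such that
\begin{equation}\label{axioms}
\alpha\big(x\mapsto\alpha(y\mapsto f(x\ot y))\big)=\alpha\big(h\mapsto f(h^1\ot h^2)\big),\qquad \alpha(\epsilon(-)n)=n.
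\end{equation}
Write $\Mc^H$ and $\contra$ for the categories of right comodules and right contramodules. For $M\in\Mc^H$ the space $\widehat M=\Hom(H,M)^H$ is a contramodule under
\begin{equation}\label{hat}
(\alpha\theta)(h)=\theta_{h^1}(h^2),\qquad \theta=(x\mapsto\theta_x)\in\Hom(H,\widehat M).
\end{equation}
For $N\in\contra$ let $N'$ be the quotient of $H\ot N$ by the relations
\begin{equation}\label{relation}
h\odot\alpha(f)=h^2\odot f(h^1),\qquad f\in\Hom(H,N),
\end{equation}
where $h\odot n$ is the class of $h\ot n$. It is a comodule under $h\odot n\mapsto(h^1\odot n)\ot h^2$.

A comodule map $N'\to M$ and a contramodule map $N\to\widehat M$ both amount to a bilinear map $b:H\times N\to M$ that is colinear in the first variable and satisfies $b(h,\alpha f)=b(h^2,f(h^1))$. So $(-)'$ is left adjoint to $\widehat{(-)}$, with unit and counit
$$\eta:N\to\widehat{N'},\quad \eta(n)(h)=h\odot n,\qquad\qquad e:(\widehat M)'\to M,\quad e(h\odot\phi)=\phi(h).$$

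\subsection{The $H$-action and stability.}

For a left $H$-module $V$, make $FV=H\ot V$ and $GV=\Hom(H,V)$ into left $H$-modules by
\begin{equation}\label{actions}
a\cdot(h\ot v)=a^3hS(a^1)\ot a^2v,\qquad (a\cdot f)(h)=a^2f(S(a^3)ha^1).
\end{equation}
Then $F$ and $G$ are endofunctors of $H$-modules. An \emph{$aYD$-module} \cite{hkrs} is a module and comodule $M$ whose coaction, written as $\bar\rho:M\to FM$, $m\mapsto m_1\ot m_0$, is $H$-linear. An \emph{$aYD$-contramodule} \cite{brz} is a module and contramodule $N$ for which $\alpha:GN\to N$ is $H$-linear. Such an object is \emph{stable} if the map $\sigma(m)=m_1m_0$, respectively $\sigma(n)=\alpha(h\mapsto hn)$, is the identity.

\begin{proposition}\label{lift}
With the actions inherited from $GM$ and $FN$, the functors $M\mapsto\widehat M$ and $N\mapsto N'$ form an adjoint pair between $aYD$-modules and $aYD$-contramodules, with the same $\eta$ and $e$. Both preserve stability.
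\end{proposition}

\begin{proof}
Consider the maps
\begin{align*}
\ev&:FGV\to V,& h\ot f&\mapsto f(h),\\
\coev&:V\to GFV,& v&\mapsto(h\mapsto h\ot v),\\
d&:FV\to FFV,& h\ot v&\mapsto h^2\ot h^1\ot v.
\end{align*}
They are $H$-linear:
\begin{align*}
\ev(a\cdot(h\ot f))&=a^3f(S(a^4)a^5hS(a^1)a^2)=af(h),\\
(a\cdot\coev(v))(h)&=a^4S(a^5)ha^1S(a^2)\ot a^3v=h\ot av,\\
d(a\cdot(h\ot v))&=a^5h^2S(a^1)\ot a^4h^1S(a^2)\ot a^3v=a\cdot d(h\ot v).
\end{align*}
Hence so is $\kappa=F(\ev)\circ d:FGV\to FV$, which sends $h\ot f$ to $h^2\ot f(h^1)$. So also is the transpose $Gb\circ\coev:V\to GW$ of any $H$-linear $b:FV\to W$.

Everything is built from these maps. The subspace $\widehat M\subset GM$ is the kernel of the transpose of $\bar\rho\circ\ev-\kappa$, and its contraaction is a restriction of the transpose of $\ev\circ\kappa:FGGM\to M$. Thus $\widehat M$ is an $aYD$-contramodule. The space $N'$ is the cokernel of $F\alpha-\kappa$, and its coaction is induced by $d$. Thus $N'$ is an $aYD$-module. The maps $\eta$ and $e$ are induced by $\coev$ and $\ev$, so they are $H$-linear. Finally, stability is preserved because
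\begin{align*}
(\sigma\phi)(h)&=(h^1\cdot\phi)(h^2)=h^2\phi(S(h^3)h^4h^1)=h^2\phi(h^1)=\sigma(\phi(h)),\\
\sigma(h\odot n)&=h^2\cdot(h^1\odot n)=h^4h^1S(h^2)\odot h^3n=h^2\odot h^1n=h\odot\sigma(n).\qedhere
\end{align*}
\end{proof}

\section{The correspondence.}\label{correspondence}

A \emph{right integral} is an element of $\widehat k$, that is, a functional $\lambda$ with $\lambda(h^1)h^2=\lambda(h)1$. A finite dimensional $H$ has a nonzero integral \cite{ls}. An integral with $\lambda(1)\neq0$ exists if and only if $H$ is cosemisimple, that is, a direct sum of simple subcoalgebras \cite{sw}. These two classical facts are also used in \cite{sh}. Here they serve only to show that both cases of \cite{sh} satisfy our hypothesis.

\subsection{Inverting the unit and the counit.}

Let $\lambda\neq0$ be a right integral and put $\pair xy=\lambda(S(x)y)$. Then
\begin{equation}\label{balance}
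x^1\pair{x^2}y=\pair x{y^1}y^2,
\end{equation}
since the integral property turns the left side into $\lambda(S(x^3)y^1)\,x^1S(x^2)y^2$. Choose $u\in H$ with $\lambda(u)=1$ and let $\bar u=S^{-1}(u)$. The antipode axiom gives
\begin{equation}\label{units}
\pair{h^1}{h^2u}=\epsilon(h)=\pair{h^1\bar u}{h^2}.
\end{equation}

For $x,y\in H$, an element $m$ of a comodule $M$ and an element $n$ of a contramodule $N$, set
$$m*y=m_0\pair{m_1}y,\qquad x*n=\alpha\big(y\mapsto\pair xy n\big).$$
Taking $M=H$, we see that $x*y$ is the common value in \eqref{balance}. Using each side in turn, we get from \eqref{units}
\begin{equation}\label{reproduce}
h^1*(h^2u)=h=(h^1\bar u)*h^2.
\end{equation}

\begin{lemma}\label{rules}
The map $m*-$ belongs to $\widehat M$, and $\pi(x\odot n)=x*n$ defines a linear map $\pi:N'\to N$. For $\phi\in\widehat M$ we have
\begin{align}
(x*\phi)(y)&=\phi(x*y)=\phi(x)*y,\label{rule1}\\
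y\odot(x*n)&=(x*y)\odot n=(x\odot n)*y.\label{rule2}
\end{align}
In particular $y\odot\pi(w)=w*y$ for all $w\in N'$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{balance} and \eqref{axioms}:
\begin{gather*}
\rho(m*y)=m_0\ot m_1\pair{m_2}y=(m*y^1)\ot y^2,\\
x*\alpha(f)=\alpha\big(y\mapsto\pair x{y^1}f(y^2)\big)=\alpha\big(y\mapsto\pair{x^2}yf(x^1)\big)=x^2*f(x^1).
\end{gather*}
In \eqref{rule1} and \eqref{rule2}, the left equalities are \eqref{hat} and \eqref{relation}, with $x*y=\pair x{y^1}y^2$. The right ones hold because $\phi$ and $-\odot n$ are comodule maps.
\end{proof}

\begin{theorem}\label{main}
The functor $\widehat{(-)}:\Mc^H\to\contra$ is an equivalence if and only if $H$ has a nonzero integral. In that case it is also an equivalence from $aYD$-modules to $aYD$-contramodules, and from stable $aYD$-modules to stable $aYD$-contramodules, always with quasi-inverse $(-)'$. This applies in particular when $H$ is cosemisimple or finite dimensional.
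\end{theorem}

\begin{proof}
An equivalence cannot send $k$ to $0$, so the condition is necessary. Given $\lambda\ne0$, define linear maps $\delta:M\to(\widehat M)'$ and $\nu:\widehat{N'}\to N$ by
\begin{equation}\label{inverses}
\delta(m)=m_1u\odot(m_0*-),\qquad \nu(\psi)=\alpha\big(x\mapsto\pi(\psi(x\bar u))\big).
\end{equation}
Then
\begin{align*}
e\delta(m)&=m_0*(m_1u)=m_0\pair{m_1}{m_2u}=m,\\
\nu\eta(n)&=\alpha\big(x\mapsto\alpha(y\mapsto\pair{x\bar u}yn)\big)=\alpha\big(h\mapsto\pair{h^1\bar u}{h^2}n\big)=n,\\
\delta e(h\odot\phi)&=h^2u\odot(\phi(h^1)*-)=h^2u\odot(h^1*\phi)=(h^1*(h^2u))\odot\phi=h\odot\phi,\\
(\eta\nu\psi)(h)&=h^2\odot\pi(\psi(h^1\bar u))=\psi(h^1\bar u)*h^2=\psi((h^1\bar u)*h^2)=\psi(h).
\end{align*}
The first two lines use \eqref{units} and \eqref{axioms}. The third starts from the colinearity of $\phi$ and the fourth from \eqref{relation}; both continue with Lemma \ref{rules} and end with \eqref{reproduce}.

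So $\eta$ and $e$ are bijective. By Proposition \ref{lift} they are the unit and the counit in all three settings, and in each a bijective morphism is an isomorphism.
\end{proof}

\begin{remark}
The discussion after \cite[Lemma 4.3]{sh} allows for non-rational finite dimensional contramodules when $\lambda\neq0$ but $\lambda(1)=0$. There are none. If $N\simeq\widehat M$ is finite dimensional, then restriction to some finite dimensional subcoalgebra $C\subset H$ is injective on $\widehat M$. By \eqref{hat}, $\alpha$ then factors through $\Hom(C,N)$, which is the meaning of rationality.
\end{remark}

\subsection{The cosemisimple case.}

Let $H=\bigoplus_iC_i$ with the $C_i$ simple, hence finite dimensional, subcoalgebras. A $C_i$-comodule $M_i$ is the same as a left module over the simple algebra $A_i=C_i^*$, by $\chi m=m_0\chi(m_1)$. For a family of these, define $\alpha:\Hom(H,\prod_iM_i)\to\prod_iM_i$ by
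\begin{equation}\label{product}
\alpha(f)_i=\sum_j\chi_j\,f(x_j)_i,
\end{equation}
where $x_j$ and $\chi_j$ are dual bases of $C_i$ and $A_i$. In other words, we restrict to $C_i$ and apply the action $\Hom(C_i,M_i)=A_i\ot M_i\to M_i$.

\begin{corollary}\label{products}
The functors $(M_i)\mapsto\bigoplus_iM_i$ and $(M_i)\mapsto\prod_iM_i$ are equivalences from $\prod_i\Mc^{C_i}$ to $\Mc^H$ and to $\contra$ respectively. There are natural isomorphisms
$$\widehat{\textstyle\bigoplus_iM_i}\simeq{\textstyle\prod_iM_i},\qquad \big({\textstyle\prod_iM_i}\big)'\simeq{\textstyle\bigoplus_iM_i}.$$
\end{corollary}

\begin{proof}
The counits $\epsilon_i$ of the $C_i$ are orthogonal central idempotents of $H^*$, and in a comodule $m=\sum_i\epsilon_im$ is a finite sum. This gives the statement about comodules. By Theorem \ref{main} it remains only to compute $\widehat M$ for $M=\bigoplus_iM_i$, and
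$$\widehat M=\Hom\big({\textstyle\bigoplus_iC_i},M\big)^H=\prod_i\Hom_{A_i}(C_i,M_i).$$

As in \cite{sh}, we identify the factors using a nonzero trace $c_i\in A_i^*=C_i$. One exists in any characteristic: $A_i\ot\bar k$ maps onto a matrix algebra, so commutators do not span $A_i$. The kernel of $\chi\mapsto\chi c_i=c_i(-\chi)$ is a proper two-sided ideal of $A_i$, hence zero. By dimension $C_i$ is free on $c_i$, and $\phi\mapsto(\phi(c_i))_i$ is a natural bijection $\widehat M\to\prod_iM_i$. Since $\Delta(c_i)$ is symmetric,
$$(\alpha\theta)(c_i)=\theta_{c_i^2}(c_i^1)=\sum_j\theta_{x_j}(\chi_jc_i)=\sum_j\chi_j\,\theta_{x_j}(c_i),$$
so this bijection carries \eqref{hat} to \eqref{product}.
\end{proof}

For a group algebra $k\Gamma$ take $c_g=g$. The action \eqref{actions} reads $(x\cdot\phi)(g)=x\phi(x^{-1}gx)$. Thus the $aYD$-contramodules are the products $\prod_gM_g$ with an action $x:M_g\to M_{xgx^{-1}}$, and the stable ones are those in which each $g$ acts trivially on $M_g$. These are Corollaries 4.9 and 4.10 of \cite{sh}.

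\section{A supplement on centers.}\label{centers}

The proof of the correspondence is complete. We now check that the functors of Proposition \ref{lift} are the ones induced on centers. The formulas of this section, and the method of Lemma \ref{center}, come from \cite[Section 3]{sh}. No integral is needed.

Let $T,L$ be finite dimensional comodules, and let $T^{S^2}$ be $T$ with the coaction $t_0\ot S^2(t_1)$. For $N\in\contra$, the space $T\ot N\ot L$ has the contraaction $t\ot f\ot l\mapsto t_0\ot\alpha(f(t_1-l_1))\ot l_0$, where the dash marks the argument. Make $\Mc^H$ and $\contra$ into bimodule categories over the rigid category $\Mc^H_{fd}$ by
$$T\cdot M\cdot L=T\ot M\ot L^{S^2},\qquad T\cdot N\cdot L=T^{S^2}\ot N\ot L.$$
The center of either consists of objects $V$ with natural isomorphisms $\tau_T:T\cdot V\to V\cdot T$ such that $\tau_k=1$ and $\tau_{T\ot L}=(\tau_T\ot1)(1\ot\tau_L)$. We will repeatedly use
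\begin{equation}\label{cancel}
S^2(a^2)S(a^1)=\epsilon(a)1=S(a^2)S^2(a^1).
\end{equation}

\begin{lemma}\label{center}
The formula $\tau(t\ot v)=t_1v\ot t_0$ identifies $aYD$-modules with the center of $\Mc^H$, and $aYD$-contramodules with the center of $\contra$.
\end{lemma}

\begin{proof}
Given linear maps $\tau_T$ natural in $T$, set $av=(1\ot\epsilon)\tau_C(a\ot v)$ for any finite dimensional subcoalgebra $C$ containing $a$. Naturality for the comodule maps $t\mapsto\xi(t_0)t_1$, $\xi\in T^*$, gives $\tau(t\ot v)=t_1v\ot t_0$. The conditions on $\tau_k$ and $\tau_{T\ot L}$ say that $av$ is an action, and then $\tau$ has the inverse $v\ot t\mapsto t_0\ot S(t_1)v$. A map commutes with $\tau$ exactly when it is $H$-linear. Lastly, all $\tau_T$ are maps of comodules, respectively contramodules, exactly when
\begin{align*}
(a^2m)_0\ot(a^2m)_1S^2(a^1)&=a^1m_0\ot a^2m_1,\\
\text{respectively}\qquad a^1\alpha\big(f(S^2(a^2)-)\big)&=\alpha\big(a^2f(-a^1)\big).
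\end{align*}
By \eqref{cancel} these are equivalent to $\rho(am)=a^2m_0\ot a^3m_1S(a^1)$ and $a\alpha(f)=\alpha(a\cdot f)$, the two $aYD$ conditions.
\end{proof}

\begin{lemma}\label{bimodule}
The maps $\beta:T\cdot\widehat M\cdot L\to\widehat{T\cdot M\cdot L}$ given by
$$\beta(t\ot f\ot l)(h)=t_0\ot f(S(t_1)hS(l_1))\ot l_0$$
are isomorphisms that make $\widehat{(-)}$ a bimodule functor.
\end{lemma}

\begin{proof}
For any space $W$ the formula defines a bijection $T\ot\Hom(H,W)\ot L\to\Hom(H,T\ot W\ot L)$, with inverse $t\ot f\ot l\mapsto t_0\ot f(S^2(t_1)-l_1)\ot l_0$. For a linear map $f$ from $H$ to a comodule put $Df(h)=\rho(f(h))-f(h^1)\ot h^2$. By \eqref{cancel},
$$D\beta(t\ot f\ot l)=\Theta\circ\beta(t\ot Df\ot l),\qquad \Theta(t\ot m\ot x\ot l)=t_0\ot m\ot l_0\ot t_1xS^2(l_1).$$
The map $\Theta$ has the inverse $t\ot m\ot l\ot x\mapsto t_0\ot m\ot S(t_1)xS(l_1)\ot l_0$. So $\beta$ matches the kernels of $D$, which are the spaces of comodule maps. It respects contraactions, since
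$$\beta(\alpha(t\ot\theta\ot l))(h)=t_0\ot\theta_{S^2(t_3)S(t_2)h^1S(l_2)l_3}\big(S(t_1)h^2S(l_1)\big)\ot l_0=\beta(t\ot\theta_{h^1}\ot l)(h^2).$$
It is natural, it is the identity for $T=L=k$, and it is compatible with tensor products in $T$ and in $L$ because $S$ reverses products.
\end{proof}

Over a rigid category, the left adjoint of a bimodule functor is canonically a bimodule functor, in such a way that the unit and the counit are bimodule transformations; see \cite[Section 2]{dss}. This is how the structure on $(-)'$ is defined in \cite{sh}. Both functors therefore pass to the centers.

\begin{proposition}
Under Lemma \ref{center}, the functors induced on the centers are those of Proposition \ref{lift}.
\end{proposition}

\begin{proof}
For $\widehat{(-)}$ this is the equality
$$\beta(t_1\cdot\phi\ot t_0)(h)=t_3\phi(S(t_4)hS(t_1)t_2)\ot t_0=t_1\phi(S(t_2)h)\ot t_0=\tau\big(\beta(t\ot\phi)(h)\big).$$
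Now give $N'$ the action that comes from its induced central structure. The unit $\eta$ is a map of central objects, hence $H$-linear. Therefore so is the surjection $FN\to N'$, $h\ot n\mapsto\ev(h\ot\eta(n))=h\odot n$, and the action on $N'$ is the one inherited from $FN$.
\end{proof}

\end{document}
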